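# Asymptotics for the number of distinct palindromes in a tree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A word *occurs* in an undirected edge-labelled tree if it labels a simple path. Let PAL(n) be the maximum number of distinct nonempty palindromes occurring in a tree with at most n edges. Let PAL(n,D) be the same maximum over trees of diameter at most D.

**Previous results.** Brlek, Lafrenière and Provençal [1] proved PAL(n) = Ω(n^{3/2}), using combs with about 0.096 n^{3/2} palindromes. Gawrychowski, Kociumaka, Rytter and Waleń [2] proved PAL(n) = O(n^{3/2}). Their constant is large: the proof in the arXiv version begins by setting aside 6√n palindromes per vertex. These are still the bounds quoted in 2026 [3]. I know of no earlier result on the asymptotic value of PAL(n), or on the order of PAL(n,D) for general D.

**New results.** The first theorem contains the main theorem of [2] as the case D = n, and is stronger whenever D = o(n).

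**Theorem 1.** A tree with n edges contains O(n√D) distinct palindromes of length at most D. Moreover, PAL(n,D) = Θ(n√D) for all 2 ≤ D ≤ n.

The second theorem gives the exact leading constant for a range of diameters.

**Theorem 2.** If D/n → 0 and D/(n log n)^{2/3} → ∞, then

$$\mathrm{PAL}(n,D)=(1+o(1))\,n\sqrt{D/2}.$$

The third theorem expresses PAL(n), up to a power-saving error, through a quantity that involves no words. For a set A of vertices of a tree, let Dist(A) be the set of positive distances between them. Let g(L) be the maximum of |Dist(A)|/|A| over all trees with at most L edges and all nonempty A.

**Theorem 3.** We have

$$\mathrm{PAL}(n)=\max_{0\le L\le n}\,(n-L)\,g(L)+O(n^{7/5}\log n).$$

Up to this error, the maximum is attained over two letters, by palindromes bⁱaᵈbⁱ alone. For all large n,

$$0.236\,n^{3/2}\le \mathrm{PAL}(n)\le 0.26\,n^{3/2}.$$

I do not determine the exact constant in Theorem 3, nor prove that PAL(n)/n^{3/2} converges. The theorem reduces both questions to a tree version of the distinct-differences problem studied in [8].

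**Credit for ideas.** Combs come from [1]. Grouping palindromes by a periodic middle part, and bounding each group both by pairs of endpoints and by lengths, comes from [2]. The periodic structure of palindromic suffixes is classical [5]. Section 6 adapts the difference-basis construction and the Fourier argument of Rédei, Rényi and Leech [7].

**Notation.** We write [u,v] for the path from u to v, w(u,v) for its label, and d(u,v) for its length. The reverse of a word V is V^R and its smallest period is per(V). By Fine and Wilf [4], a word of length at least p+q with periods p and q has period gcd(p,q). We often use this consequence:

**(F)** If V has period p and V′ is a factor of V of length at least 2p, then per(V′) = per(V).

## 2. Cores, types and separators

The *core* of a palindrome P is the longest nonempty Y such that P = XYX^R and |Y| ≥ 8·per(Y), if there is one. Let p = per(Y), and let Q be the prefix of Y of length p. The word Q is primitive. We call (X,Q) the *type* of P and p its *core period*.

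**(T1)** If X ends with a letter c, then cY does not have period p. Otherwise, by symmetry, cYc would have period p, contradicting the maximality of Y.

**(T2)** Palindromes of one type have distinct lengths, all congruent modulo p. Hence at most D/p of them have length at most D. Indeed, of two such cores the shorter is a prefix of the longer, and so also a suffix. The primitive word Q occurs in Q^∞ only at offsets divisible by p.

A position i ∈ {0,…,|P|} is *deep* if P has a core and |X|+3p ≤ i ≤ |P|−|X|−3p.

**Lemma 4.** Let U be a word with |U| ≤ D, where D ≥ 2.

(a) Only O(log D) palindromes P with prefix U and |P| ≤ 2|U| have position |U| not deep.

(b) Among palindromes with prefix U in which position |U| is deep, the core period determines the type. Two different core periods differ by a factor greater than 2.

*Proof.* (a) The suffix C of U of length 2|U|−|P| is a central factor of P, and it determines P. Split the positive values of |C| into O(log D) ranges [ℓ, 9ℓ/8). Let C₁,…,C_k be the words in one range, in increasing order of length, and suppose k ≥ 4.

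Each C_i is a border of the next, so q := per(C_k) < ℓ/8. By (F), every C_i has smallest period q. Therefore |C_{i+1}|−|C_i| ≥ q.

For i ≤ k−3, the period q thus extends 3q letters to the left of C_i. By symmetry it also extends 3q letters to the right in the corresponding P. So P has a central factor Y′ with per(Y′) = q and |Y′| ≥ 8q, containing position |U| at distance at least 3q from both ends.

Hence the core exists and contains Y′. If its period p equals q, the position is deep. Otherwise (F) gives |Y′| < 2p. The position is then within p of the centre, and is again deep.

(b) Given p, (T1) shows that X is what remains of U after deleting its longest suffix with period p. The next p letters form Q.

Suppose core periods p < p′ ≤ 2p both occur. The last 3p letters of U have both periods, and hence period gcd(p,p′). Then so do the last 3p′ letters. But by (F) their smallest period is p′. ∎

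**Separators.** Take a rooted tree with N marked vertices, and let ρ > 0. Working bottom-up, put a vertex in Z and cut off its subtree whenever the uncut part of that subtree has more than ρ marks. Then add the root to Z and close Z under lowest common ancestors. This gives |Z| = O(1+N/ρ).

The components of the tree minus Z are the *pieces*. Each piece has at most ρ marks. It has one neighbour in Z above it and, by closure, at most one below it.

A *dart* is a pair (u,z), where u ∉ Z is marked and z ∈ Z is a neighbour of the piece of u. A vertex has at most two darts.

Consider distinct palindromes of length at most D, each with one chosen path that joins marked vertices and meets Z. Call such a palindrome *good* if every vertex of Z on its path is at a deep position. A good path *uses* two darts: each endpoint, paired with the nearest vertex of Z on the path.

**Lemma 5.** Only O(N|Z| log D) of these palindromes are not good. For h ≥ 1, only O(N√(D/h)) are good with core period at least h.

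*Proof.* If a path is not good, take z ∈ Z at a position that is not deep, and an endpoint u farthest from z. Lemma 4(a) with U = w(u,z) gives the first bound.

If the good palindromes of one type use k darts, their number is at most

$$\min(k^2/2,\;D/p)\le k\sqrt{D/(2p)}.$$

Charge √(D/(2p)) to each of these darts. By Lemma 4(b), the charges to one dart decay geometrically. Those with p ≥ h total O(√(D/h)). ∎

## 3. Proof of Theorem 1

The case D = 1 is trivial, so let D ≥ 2.

### Step 1: few endpoints

*If N ≤ D³ vertices are marked, then O(N√D) distinct palindromes of length at most D occur between marked vertices.*

Take ρ = N/D^{1/4}. By Lemma 5, paths meeting Z contribute O(ND^{1/4} log D + N√D) = O(N√D) palindromes. Recurse in the pieces. Each round costs O(N√D), and after 12 rounds no piece has two marks.

### Step 2: the general case

We may assume n+1 > D³. Root the tree and put x(u) = w(u, root). Call a word *popular* if it has length at most D and is a prefix of x(u) for more than D³ vertices u. There are O(n/D²) popular words. So any family of palindromes determined by a popular word and two integers in [0,D] has size O(n). Call such a family *negligible*.

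Let F_u be the longest popular prefix of x(u). For each palindrome P of length at most D, choose a path [u,v]. Let z be the lowest common ancestor of u and v, with d(u,z) ≤ d(v,z). Then E = w(u,z) is a prefix of both x(u) and x(v).

If E is not popular, then x(u) and x(v) have the same shortest unpopular prefix, of length at most D. Such prefixes define disjoint classes of at most D³ vertices each. Step 1, applied to every class, bounds these palindromes by O(n√D).

Now let E be popular and put F = F_v, so that |E| ≤ |F|. If |F| ≥ |P|/2, the first ⌈|P|/2⌉ letters of P form a popular word, which is a negligible case. Otherwise write

P = FCF^R, F = EH^R, x(v) = FG.

Here C is a nonempty palindrome and w(v,z) = FCH. In particular, C is a prefix of G.

Put α = ⌈√D⌉. Let R be the longest prefix of G with per(R) ≤ α, and put q = per(R). These depend only on v.

At most α palindromic prefixes of G of length at most D are longer than R. Otherwise two of them would differ in length by at most α, and the longer would have a period at most α. So, after discarding O(α) palindromes for each v, we may assume

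2α ≤ |C| ≤ |R|−4α.

If |H| ≥ q, then C followed by the first q letters of F^R has period q. So F, q and |P| determine P, which is again negligible.

Assume therefore that |H| < q. Then R covers the first 3α letters of x(z). Let J be the first q of them. The palindrome C′ = H^RCH has period q and ends with J, so it is a prefix of (J^R)^∞. Also P = EC′E^R. Thus the case where EJ is popular is negligible.

In the remaining case |E| ≤ |F_u| < |E|+q, since EJ is a prefix of x(u). Give P the *key* (ω,q), where

ω = E(J^R)^∞ = F·(G[1..q])^∞.

Keys have three properties.

- Each vertex, in the role of v, gives at most one key.
- Each vertex, in the role of u, gives at most q keys, all with the same q. Indeed, by (F), q is the smallest period of the 2α letters following F_u in x(u). There are then at most q choices for |E|, and each determines ω.
- Each key belongs to at most D/q palindromes. Indeed, F is the longest popular prefix of ω, and the argument for (T2) applies to C.

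Suppose a key arises from a vertices in the role of u and b vertices in the role of v. Its palindromes number at most

$$\min(ab,\;D/q)\le\sqrt{abD/q}\le \tfrac12\sqrt D\,(a/q+b).$$

The sum over all keys is at most (n+1)√D. This proves the upper bound.

### Lower bound

On a path with k² edges, the 2k positions {0,…,k−1} ∪ {k,2k,…,k²} realise every distance from 1 to k². In particular,

$$g(L)\ge\lfloor\sqrt L\rfloor/2.\tag{1}$$

For D ≥ 4, take k = ⌊√(D/2)⌋ and label the path with the letter a. At each of the 2k positions attach t = ⌊n/(4k)⌋ pendant edges, labelled b₁,…,b_t. This gives tk² = Ω(n√D) palindromes b_i aᵈ b_i. For D < 4, use a star with distinct letters. ∎

## 4. The structure of almost all palindromes

Fix a tree with n edges and integers 2 ≤ D ≤ n, 1 ≤ ρ ≤ n and h ≥ 1. Mark all vertices and construct Z as in Section 2, so that |Z| = O(n/ρ).

Let K be the smallest subtree containing Z. A *monochromatic component* is a component of the subgraph formed by the edges carrying one letter. A *hub* is a monochromatic component that meets Z.

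If a piece has two neighbours z′ and z, call [z′,z] its *segment*. Let y(z′,z) be the vertex y of the segment farthest from z with per(w(y,z)) ≤ h. Define y(z,z′) symmetrically. These vertices and the vertices of Z are *special*. There are O(n/ρ) special vertices.

Choose a path for each palindrome of length at most D. Discard the following palindromes, in order.

1. **Those of length at most 2ρ.** There are O(n√ρ) by Theorem 1. All other paths meet Z.
2. **Those that are not good.** There are O(n² log n/ρ) by Lemma 5.
3. **Those with core period greater than h.** There are O(n√(D/h)) by Lemma 5.
4. **Those whose core has an end s within distance 4h of a special vertex.** Let v be the endpoint on the opposite side of the core, so that |P| = d(v,s)+|X|. By Lemma 4(b) there are O(n log n) choices for v and the type. Together with the special vertex, they leave at most 8h+1 lengths. So there are O(hn² log n/ρ) such palindromes.
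5. **Those with X empty.** Take z ∈ Z on the path, and a vertex y on the path with d(z,y) = ⌈|P|/2⌉. By (F), w(z,y) determines Q up to rotation. So z, y, the rotation and the parity of |P| determine P. There are O(hn²/ρ) such palindromes.

The total number discarded is

$$\mathcal E=O\!\left(n\sqrt\rho+n\sqrt{D/h}+\frac{hn^2\log n}{\rho}\right).\tag{2}$$

Call the remaining palindromes and their paths *regular*, and call their endpoints *active*.

**Lemma 6.** Let u be active.

(a) All regular paths ending at u have the same core period p(u). Those using the same dart have the same type.

(b) If p(u) = 1, all these paths have the same type. Their cores lie in one hub and start at the vertex of that hub nearest to u.

(c) The vertex u lies neither in K nor in any hub.

*Proof.* If the piece of u has a segment, let π be the vertex of the segment nearest to u. Otherwise let π be the unique neighbour of the piece. Call [s,z] a *lead* if:

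- (u,z) is a dart and s ∈ [u,π];
- per(w(s,z)) ≤ h;
- s is at distance more than 4h from every special vertex.

*Claim 1. If a regular path from u uses (u,z) and its core starts at s, then [s,z] is a lead.*

Only s ∈ [u,π] needs proof. If it fails, s lies on the segment [z′,z], strictly between π and z. By (T1), the core period does not extend one edge from [s,z] towards z′. Since d(s,z) > 4h, (F) shows that no period at most h does. Hence s = y(z′,z), which rule 4 excludes.

*Claim 2. Any two leads [s,z] and [s′,z′] have the same smallest period. If it is 1, they lie in one monochromatic component.*

If z = z′, or if both s and s′ are at distance at least 2h from π, the leads share 2h consecutive edges and (F) applies.

Otherwise z ≠ z′, and π is at distance more than 2h from every special vertex. The vertex y = y(z′,z) lies on [z′,π], because [π,z] is part of a lead. The first lead contains [π,z] and the second contains [π,y]. Both have more than 2h edges and lie in [y,z], whose label has a period at most h. Again (F) applies.

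By (F), the lead in Claim 1 has the same smallest period as the core. So the two claims and Lemma 4(b) give (a).

If p(u) = 1, the cores lie in one hub by Claim 2. By (T1), each core starts where its path first meets that hub. This is the vertex of the hub nearest to u, which gives (b).

For (c), take a regular path from u with lead [s,z]. By rule 5, s ≠ u. If u ∈ K, then u lies on a segment, so u = π and s = u, a contradiction.

If u lies in a hub S, then S contains [u,z″] for some dart (u,z″). So [s,z″] is a lead inside S. By Claim 2, the core lies in S. The nonempty path [u,s] also lies in S, contradicting (T1). ∎

## 5. The formula in Theorem 3

### Lower bound

Take a tree with at most L edges and a vertex set A. Label all its edges a. At each vertex of A attach a path labelled bᵗ, where t = ⌊(n−L)/|A|⌋.

The new tree has at most n edges. It contains bⁱaᵈbⁱ for all 1 ≤ i ≤ t and d ∈ Dist(A). The number of these words is at least

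$$(n-L)\frac{|\mathrm{Dist}(A)|}{|A|}-L.\tag{3}$$

An optimal choice gives at least (n−L)g(L)−n.

### Upper bound

Apply Section 4 with D = n, ρ = ⌈n^{4/5}⌉ and h = ⌈n^{1/5}⌉. Then 𝓔 = O(n^{7/5} log n).

Let L be the largest number of edges in K or in a single hub. By Lemma 6(c), at most n−L vertices are active. It suffices to show that the regular palindromes number at most g(L)+1/2 per active vertex.

**Core period 1.** Group these palindromes by hub and type. By Lemma 6(b), each vertex with p(u) = 1 is an endpoint in just one group, and it determines the adjacent end of the core.

Let A be the set of core ends in a group. Then |A| is at most the number of endpoints in the group. Its palindromes have the form XaᵈX^R with d ∈ Dist(A), so there are at most g(L)|A| of them. This is at most g(L) per vertex with p(u) = 1.

**Core period at least 2.** Let κ ≤ L be the number of edges of K. A dart (u,z) *sees* an edge e of K if the path that starts at u and ends with e visits z before traversing e. Let f(u,z) be the number of edges seen. The darts of one vertex see disjoint sets of edges, so

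$$\sum_z f(u,z)\le\kappa.\tag{4}$$

Fix a type with m ≥ 1 regular palindromes, and consider only the darts they use. Let Φ be the sum of f over these darts. For each edge e of K, count the darts that see e in each of its two directions. Call the two counts a_e ≤ b_e. Then Σ_e (a_e+b_e) = Φ.

The part of a regular path between its first and last vertices in Z has at least |P|−2ρ ≥ 1 edges. The two darts of the path see each of these edges in opposite directions. Different palindromes use different pairs of darts, and by (T2) their lengths differ by at least 2. Hence

$$\sum_e a_eb_e\ge 1+3+\dots+(2m-1)=m^2.\tag{5}$$

Next, a_e ≤ b_{e′} for all edges e and e′ of K. To see this for e ≠ e′, orient both edges along the path from e to e′. Every dart that sees e in this direction also sees e′ in this direction.

Thus t = max_e a_e satisfies a_e ≤ t ≤ b_e for every e. Summing (t−a_e)(b_e−t) ≥ 0 over all edges gives

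$$\sum_e a_eb_e\le t\Phi-\kappa t^2\le\frac{\Phi^2}{4\kappa}.$$

With (5), this yields m ≤ Φ/(2√κ).

By Lemma 6(a), each dart belongs to at most one type. Summing over types and using (4) gives at most √κ/2 palindromes per vertex with p(u) ≥ 2. By (1), √κ/2 ≤ g(L)+1/2. This proves the formula. ∎

## 6. The constants in Theorem 3

**Lemma 7.** For large L,

$$\left(\frac{13}{8\sqrt7}-o(1)\right)\sqrt L\le g(L)\le\sqrt{0.456\,L}.$$

The maximum of (n−L)√L over real L ∈ [0,n] is (2/√27)n^{3/2}, attained at L = n/3. So the lemma gives the constants

13/(12√21) = 0.2364… and √(4·0.456/27) = 0.2599…,

which completes Theorem 3.

*Proof of the lower bound.* Let q be prime and μ = q²+q+1. Singer's theorem [6] gives a set B ⊂ [0,μ) of q+1 integers such that every nonzero residue modulo μ is a difference of exactly one ordered pair from B. Thus B−B consists of μ integers, distinct modulo μ.

The set A = B+μ{0,1,4,6} lies in [0,7μ) and has 4(q+1) elements. Its difference set (B−B)+μ{−6,…,6} has 13μ elements. Placing A on a path gives

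g(7μ) ≥ (13μ−1)/(8(q+1)).

The bound for all L follows because g is nondecreasing and the ratio of consecutive primes tends to 1.

*Proof of the upper bound.* Take a tree with at most L edges and diameter δ. Let |A| = k and |Dist(A)| = m. Since k² ≥ 2m, we have m²/k² ≤ m/2. So we may assume 0.912L < m ≤ δ ≤ L.

Fix a longest path. Let x_u be the position on it of the vertex nearest to u. Then d(u,v)−|x_u−x_v| counts the edges of [u,v] off this path. There are at most L−δ edges off the path, and each separates at most k²/2 ordered pairs from A.

Put θ = 4π/(3δ). The cosine is 1-Lipschitz, and

$$\sum_{u,v\in A}\cos\theta(x_u-x_v)=\Big|\sum_{u\in A}e^{i\theta x_u}\Big|^2\ge0.$$

Therefore

$$\sum_{u,v\in A}\bigl(1-\cos\theta d(u,v)\bigr)\le k^2\Bigl(1+\frac{\theta(L-\delta)}2\Bigr)\le k^2\,\frac{2.1L-1.1\delta}{\delta}.$$

All but δ−m of the distances 1,…,δ occur. So the left side is at least

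$$2\sum_{j=1}^{\delta}(1-\cos\theta j)-4(\delta-m)=2\Bigl(1+\frac{3\sqrt3}{8\pi}\Bigr)\delta-4(\delta-m)+O(1).$$

For large L this is at least 4m−1.588δ.

The function m²/(4m−1.588δ) increases for m ≥ 0.794δ. It is therefore at most δ/2.412, its value at m = δ. Hence

$$\frac{m^2}{k^2}\le\frac{2.1L-1.1\delta}{2.412}\le\frac{1.0968}{2.412}\,L<0.456\,L.\qquad∎$$

## 7. Proof of Theorem 2

### Upper bound

Apply Section 4 with ρ = ⌊D/h⌋, where h → ∞ slowly enough that h²n log n = o(D^{3/2}). By (2), 𝓔 = o(n√D).

We distribute the regular palindromes of each type among their endpoints, so that each active vertex is charged at most √(D/2). By Lemma 6(a), a vertex is charged in only one of the three cases below. Let m be the number of regular palindromes of a given type.

**Core period 1.** If the type has k endpoints, then m ≤ min(k²/2, D) ≤ k√(D/2). By Lemma 6(b), each vertex has only one type.

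**Core period 2.** Form a graph on the k darts used by the type, with one edge for each palindrome. This graph has no triangle.

Indeed, suppose (u_i,z_i), for i = 1,2,3, form a triangle. Let c be the common vertex of the three paths [u_i,u_j]. Both paths from u_i contain z_i, so z_i ∈ [u_i,c]. Thus c lies between z_i and z_j, and so is deep in all three paths. The three edges at c must then carry pairwise different letters of Q. This is impossible, since |Q| = 2.

By Mantel's theorem, a triangle-free graph on k vertices has at most k²/4 edges. Hence m ≤ min(k²/4, D/2) ≤ k√(D/8). A vertex has at most two darts, each with one type, so it is charged at most √(D/2).

**Core period at least 3.** Call a dart (u,z) *upward* or *downward* according as z is above or below the piece of u. A path that leaves a piece downwards continues downwards. So no path uses two downward darts.

If the type uses k₁ upward and k₂ downward darts, then

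m ≤ k₁²/2 + k₁k₂ ≤ (2k₁+k₂)²/6.

Together with m ≤ D/3, this gives m ≤ (2k₁+k₂)√(D/18). A vertex has at most one dart of each kind, so it is charged at most 3√(D/18) = √(D/2).

### Lower bound

We need a small tree in which the marked vertices have almost all distances distinct, and these distances almost fill an interval.

**Lemma 8.** For every ε > 0 and all large Δ, there is a tree with O_ε(Δ) edges and diameter at most Δ, with a vertex set A such that |Dist(A)|/|A| ≥ (1−ε)√(Δ/2).

*Proof.* Take r ≥ 2 and M = r!. Let N be a multiple of 2M, and let B > r be a prime. Put W = (N+2Mr)B, which is even. For 0 ≤ j < r and 0 ≤ t < N, define

$$G_{j,t}=\{\,jW+tB+M(W+2j)y:\ 0\le y<B\,\},\qquad k_j=j(W+2j).$$

All elements of G_{j,t} have the parity of t. They are at most Λ = rW+M(W+2r)B.

*Residues.* For j ≥ 1, the jNB elements listed in the sets G_{i,t} with i < j are distinct modulo k_j.

To see this, note that k_j divides M(W+2j). So these elements are congruent to

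iW + tB − 2M(j−i)y.

These integers lie in the disjoint intervals (iW−2MrB, iW+NB), which together span length jW ≤ k_j. For a fixed i they are distinct, because B is coprime to 2M(j−i).

*Shifts.* For 1 ≤ j < r and σ ∈ {0,1}, choose an arithmetic progression Π_{j,σ} with NB/2 terms, difference k_j and parity σ. Place these progressions one after another, in increasing order of j. Leave a gap of Λ+1 or Λ+2 before each, measuring the first gap from 0.

Cut Π_{j,σ} into blocks of BM/j consecutive terms. Split each block into M/j progressions with B terms and difference M(W+2j). This gives N/2 progressions, which we assign to the N/2 indices t of parity σ.

The progression assigned to t equals 2c_{j,t}+G_{j,t} for a positive integer c_{j,t}. Put c_{0,t} = 0. The gaps ensure that c_{j,t} > c_{i,t′} whenever j > i.

*The tree.* Start with a path whose positions are 0,…,max c_{j,t}. For each (j,t), attach at position c_{j,t} a new path, or *leg*, of length c_{j,t}+Λ. Put into A the vertices of this leg at distance c_{j,t}+e from its attachment point, for e ∈ G_{j,t}. Then |A| ≤ rNB.

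For i < j, the vertices given by e ∈ G_{j,t} and e′ ∈ G_{i,t′} are at distance

(2c_{j,t}+e) + e′.

This is a term of some Π_{j,σ}, plus e′. The gaps let us recover (j,σ) from the distance, and its residue modulo k_j then determines e′. So these distances are all different, and

$$|\mathrm{Dist}(A)|\ge\binom r2(NB)^2,\qquad \frac{|\mathrm{Dist}(A)|}{|A|}\ge\frac{(r-1)NB}{2}.$$

Uniformly in B, the diameter is at most

$$NB\sum_j k_j+O(r\Lambda)\le\binom r2(NB)^2\bigl(1+O_r(1/N)\bigr).$$

The number of edges is at most rN+1 times the diameter.

Choose r large in terms of ε, and then N large in terms of r and ε. Finally, let B be the largest prime for which the diameter bound is at most Δ. The lemma follows because the ratio of consecutive primes tends to 1. ∎

Apply the construction behind (3) to this tree, with Δ = ⌊(1−ε)D⌋. Here L = O_ε(D) = o(n). Also |A| = Ω(√D), since |Dist(A)| ≤ |A|²/2.

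The attached paths therefore have length O(n/√D) = o(D). So the diameter is at most D for large n. By (3), the tree contains at least

((1−ε)^{3/2} − o(1)) · n√(D/2)

distinct palindromes. Letting ε → 0 proves Theorem 2. ∎
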